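\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Zp}{\mathbb{Z}_p}

\title[Linear Interpolation and Two Supercongruences]
{Linear Interpolation and Two Hypergeometric Supercongruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two supercongruences modulo $p^3$, conjectured by
Li--Long--Tu and first proved by Bao, between truncated ${}_7F_6(1)$ series
and newforms of weight four. Like Bao, we compare each series with a truncated
${}_4F_3(1)$ evaluated by Long--Tu--Yui--Zudilin. Our comparison uses only
Whipple's terminating transformation. One specialization of it shows that the
normalized error is, modulo $p^3$, a linear function of a $p$-adic parameter.
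Another shows that this function has two zeros. The argument treats both
series, and both classes of primes modulo $6$, at once.
\end{abstract}
\maketitle

\section{Introduction}

A truncated hypergeometric series often agrees with a Fourier coefficient of a
modular form modulo a high power of $p$. The basic examples in weight four are
the fourteen ${}_4F_3(1)$ congruences conjectured by Rodriguez-Villegas and
established in full by Long--Tu--Yui--Zudilin \cite{LTYZ}.

In their study of Whipple's formula, Li, Long, and Tu \cite{LLT} conjectured
similar congruences for very-well-poised ${}_7F_6(1)$ series. Bao \cite{Bao}
proved the two that involve $f_{12.4.a.a}$ and $f_{24.4.a.a}$ by reducing them
to the theorem of \cite{LTYZ}. That reduction starts with a deformation by cube
roots of unity and a cancellation among non-integral terms. It continues
through Mishev's $W(D_5)$ symmetry, the transformations of Whipple and Sears,
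Morley's congruence, a perturbation lemma from \cite{LTYZ}, and evaluations of
the $p$-adic gamma function. The aim of this paper is to obtain the same
reduction from Whipple's transformation alone. We vary the parameter that
distinguishes the two series and interpolate between two values at which they
terminate.

Several features of the argument have precedents. Long \cite{Long}, building on
Mortenson \cite{Mortenson}, gains a power of $p$ by using a second
hypergeometric identity to show that a quadratic Taylor coefficient is
divisible by $p$; we do the same. Deducing a congruence from a few special
values of a parameter is the principle behind the work of Guo--Zudilin
\cite{GZ} and Pan--Tauraso--Wang \cite{PTW}, and Chen \cite{Chen} studies
truncated ${}_4F_3(1)$ series as polynomials near their terminating values.
Closest in technique is a second paper of Bao \cite{Bao2}, on different sums
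attached to $\eta(3\tau)^8$. It clears the denominators of an even deformation
and combines a coefficientwise congruence from Dougall's formula with Lagrange
interpolation. In the present problem two interpolation points suffice, because
the common denominator reduces to $1-y^{p-1}$ modulo $p$.

\section{Main Results and Reduction to Rank Four}\label{sec:main}

Let $(a)_k=a(a+1)\cdots(a+k-1)$, with $(a)_0=1$, and let
\[
{}_{r+1}F_r\!\left[
\begin{matrix}a_0,\dots,a_r\\ b_1,\dots,b_r\end{matrix};1\right]_n
:=\sum_{k=0}^{n}\frac{(a_0)_k\cdots(a_r)_k}{k!\,(b_1)_k\cdots(b_r)_k}.
\]
For an odd prime $p$, the two sums of interest are
\[
H_{p,\rho}:={}_7F_6\!\left[
\begin{matrix}
\frac12,\frac54,\frac12,\frac12,\frac12,\rho,1-\rho\\[1mm]
\frac14,1,1,1,\frac32-\rho,\frac12+\rho
\end{matrix};1\right]_{p-1},
\qquad
S_{p,\rho}:={}_4F_3\!\left[
\begin{matrix}
\frac12,\frac12,\rho,1-\rho\\[1mm] 1,1,1
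\end{matrix};1\right]_{p-1}.
\]
Newforms are named by their labels in \cite{LMFDB}, and $a_p(f)$ is the
coefficient of $q^p$ in $f$.

\begin{theorem}[Bao \cite{Bao}]\label{thm:main}
If $p\geq3$ is prime, then
\[
H_{p,1/3}\equiv a_p(f_{12.4.a.a})
\quad\text{and}\quad
H_{p,1/6}\equiv a_p(f_{24.4.a.a})\pmod{p^3}.
\]
\end{theorem}

We use the same published modular input as \cite{Bao}. For every prime
$p\geq7$, the main theorem of \cite{LTYZ} gives
\begin{equation}\label{eq:LTYZ}
S_{p,1/3}\equiv a_p(f_{36.4.a.a}),
\qquad
S_{p,1/6}\equiv a_p(f_{72.4.a.b})\pmod{p^3}.
\end{equation}
These two forms are quadratic twists of those in the theorem, as recorded in
\cite{LLT}:
\begin{equation}\label{eq:twists}
a_p(f_{36.4.a.a})=\left(\frac{-3}{p}\right)a_p(f_{12.4.a.a}),
\qquad
a_p(f_{72.4.a.b})=\left(\frac{-3}{p}\right)a_p(f_{24.4.a.a}).
\end{equation}
For $p\geq7$ our task is thus to show that
\begin{equation}\label{eq:target}
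H_{p,\rho}\equiv\left(\frac{-3}{p}\right)S_{p,\rho}\pmod{p^3},
\qquad \rho\in\left\{\tfrac13,\tfrac16\right\}.
\end{equation}
This will be a special case of Proposition~\ref{prop:comparison}, in which
$\rho$ is a $p$-adic variable. The primes $3$ and $5$ are checked in
Section~\ref{sec:completion}.

\section{The One-Parameter Family}

Fix a prime $p\geq5$ and put $N:=(p-1)/2$. Congruences between polynomials are
meant coefficientwise. For $0\leq k<p$, define
\[
c_k:=\frac{(\frac12)_k}{k!},\qquad
A_k(y):=\frac{(\frac12+y)_k(\frac12-y)_k}{k!^2},\qquad
D_k(y):=\frac{(1+y)_k(1-y)_k}{k!^2}=\prod_{j=1}^k\Bigl(1-\frac{y^2}{j^2}\Bigr).
\]
Then $A_k$ and $D_k$ are even polynomials in $\Zp[y]$. Also $c_k\in\Zp$, and
$p\mid c_k$ when $k>N$. Set
\[
h_k(y):=(4k+1)\,c_k^4\,\frac{A_k(y)}{D_k(y)}
\]
and
\[
H(y):=\sum_{k=0}^{p-1}h_k(y),\qquad
H^*(y):=\sum_{k=0}^{N}h_k(y),\qquad
S(y):=\sum_{k=0}^{p-1}c_k^2A_k(y).
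\]
These functions are even. As $(\frac54)_k/(\frac14)_k=4k+1$, we have
\begin{equation}\label{eq:specialize}
H_{p,\rho}=H\bigl(\tfrac12-\rho\bigr),
\qquad
S_{p,\rho}=S\bigl(\tfrac12-\rho\bigr).
\end{equation}

Call $s\in\Zp$ \emph{admissible} if $s(s+1)$ is a unit. Both $\frac12$ and
$-\frac12$ are admissible. The usual valuation count, as in \cite[\S3]{Bao},
removes the terms with $k>N$.

\begin{lemma}\label{lem:tail}
Let $y=m+ps$, where $m\in\{1,\dots,N\}$ and $s$ is admissible. Then
\[
H(y)\equiv H^*(y)\pmod{p^3}.
\]
\end{lemma}

\begin{proof}
For $k<p$, the number $k!^2D_k(y)$ is, up to sign, the product of the $y+j$
with $0<|j|\leq k$. The only factors that can be divisible by $p$ are $y-m=ps$
and $y+p-m=p(s+1)$. Hence $v_p(D_k(y))\leq2$, and in particular every $h_k(y)$
is defined.

Now let $N<k<p$. Up to sign, $k!^2A_k(y)$ is the product of the $y+\frac12+j$
with $-k\leq j<k$. There are $2k>p$ consecutive values of $j$, so
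$p\mid A_k(y)$. Since $p^4\mid c_k^4$, we get $v_p(h_k(y))\geq4+1-2=3$.
\end{proof}

\section{Two Specializations of Whipple's Transformation}

For an integer $n\geq0$, Whipple's transformation \cite[Theorem~3.4.4]{AAR} is
the following identity of rational functions in $a,b,c,d,e$:
\begin{multline}\label{eq:Whipple}
{}_7F_6\!\left[
\begin{matrix}
a,1+\frac a2,b,c,d,e,-n\\[1mm]
\frac a2,1+a-b,1+a-c,1+a-d,1+a-e,1+a+n
\end{matrix};1\right]_n\\
=\frac{(1+a)_n(1+a-d-e)_n}{(1+a-d)_n(1+a-e)_n}\;
{}_4F_3\!\left[
\begin{matrix}
1+a-b-c,d,e,-n\\
1+a-b,1+a-c,d+e-a-n
\end{matrix};1\right]_n.
\end{multline}
The first specialization compares $H$ and $S$ exactly at half-integers.

\begin{lemma}\label{lem:exact}
If $y=\pm(n+\frac12)$ with $n\in\{0,\dots,p-1\}$, then
\[
H(y)=(2n+1)\,S(y).
\]
\end{lemma}

\begin{proof}
In \eqref{eq:Whipple} take $a=b=c=e=\frac12$ and $d=n+1$. Since $A_k(y)=0$ for
$k>n$, the ${}_7F_6$ is $H(y)$ and the ${}_4F_3$ is $S(y)$. The factor in front
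is
\[
\frac{(\frac32)_n(-n)_n}{(\frac12-n)_n\,n!}
=\frac{(\frac32)_n}{(\frac12)_n}=2n+1.\qedhere
\]
\end{proof}

The second compares them as functions of $y$, to lower precision.

\begin{lemma}\label{lem:polynomial}
The polynomial $P(y):=p^{-1}D_N(y)H^*(y)$ lies in $\Zp[y]$, and
\[
P(y)\equiv S(y)\pmod p.
\]
\end{lemma}

\begin{proof}
In \eqref{eq:Whipple} take
\[
n=N,\qquad a=b=\tfrac12,\qquad c=N+1,\qquad
d=\tfrac12+y,\qquad e=\tfrac12-y.
\]
Here $c=\frac12+\frac p2$, $-n=\frac12-\frac p2$, and
$(\frac32)_N=p\,(\frac12)_N$. After multiplication by $D_N(y)$, the identity
reads
\begin{equation}\label{eq:second}
\sum_{k=0}^{N}(4k+1)\,c_k^2\,\frac{A_k(p/2)}{D_k(p/2)}\cdot
A_k(y)\frac{D_N(y)}{D_k(y)}
=p\,c_N^2\sum_{k=0}^{N}\frac{(-N)_k^2}{(\frac12-N)_k^2}\,A_k(y).
\end{equation}

On the left, each $D_N(y)/D_k(y)$ lies in $\Zp[y]$. Because $A_k$ and $D_k$ are
even and $D_k(0)=1$,
\[
\frac{A_k(p/2)}{D_k(p/2)}\equiv A_k(0)=c_k^2\pmod{p^2}.
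\]
So the left side of \eqref{eq:second} is congruent to $D_N(y)H^*(y)$ modulo
$p^2$.

On the right, $-N\equiv\frac12\pmod p$ gives
\[
\frac{(-N)_k}{(\frac12-N)_k}\equiv c_k,
\qquad
c_N\equiv\frac{(-N)_N}{N!}=(-1)^N\pmod p.
\]
The terms of $S(y)$ with $k>N$ vanish modulo $p$. So the right side of
\eqref{eq:second} is congruent to $p\,S(y)$ modulo $p^2$.
\end{proof}

\section{The Linear Interpolation}

Each residue class $m+p\Zp$ with $1\leq m\leq N$ contains two of the
half-integers of Lemma~\ref{lem:exact}, namely $m\pm\frac p2$.
Lemma~\ref{lem:polynomial} lets us interpolate between them.

\begin{proposition}\label{prop:comparison}
Let $y=m+ps$, where $m\in\{1,\dots,N\}$ and $s$ is admissible. Then
\begin{equation}\label{eq:comparison}
s\,H(y)\equiv y\,S(y)\pmod{p^3}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $m$ and let $s$ vary. Since $D_N(m)=0$, there is a polynomial $E\in\Zp[z]$
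with
\begin{equation}\label{eq:E}
(m+z)\,D_N(m+z)=z\,E(z).
\end{equation}
Modulo $p$, the polynomial $D_N(y)$ has degree $p-1$, has constant term $1$,
and vanishes at every nonzero residue. It is therefore congruent to
$1-y^{p-1}$. Thus $zE(z)\equiv(m+z)-(m+z)^p\equiv z-z^p$, that is,
\[
E(z)\equiv1-z^{p-1}\pmod p.
\]

Now put
\[
G(z):=P(m+z)-E(z)\,S(m+z)=g_0+g_1z+g_2z^2+\cdots.
\]
By Lemma~\ref{lem:polynomial}, $G\in\Zp[z]$ and
$G(z)\equiv z^{p-1}S(m+z)\pmod p$. As $p-1>2$, the coefficient $g_2$ is
divisible by $p$. Hence
\begin{equation}\label{eq:linear}
G(ps)\equiv g_0+g_1ps\pmod{p^3}\qquad\text{for all }s\in\Zp.
\end{equation}

Let $s$ be admissible and $y=m+ps$. Equation \eqref{eq:E} at $z=ps$ gives
$yP(y)=sE(ps)H^*(y)$, so Lemma~\ref{lem:tail} yields
\[
y\,G(ps)\equiv E(ps)\bigl(sH(y)-yS(y)\bigr)\pmod{p^3}.
\]
Both $y$ and $E(ps)$ are units. Therefore \eqref{eq:comparison} holds at $s$ if
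and only if $p^3\mid G(ps)$.

For $s=\pm\frac12$ we have $y=s(2n+1)$ with $n=N\pm m\in\{0,\dots,p-1\}$, and
\eqref{eq:comparison} is an equality by Lemma~\ref{lem:exact}. By
\eqref{eq:linear}, both $g_0+\frac12g_1p$ and $g_0-\frac12g_1p$ are then
divisible by $p^3$, and hence so are $g_0$ and $g_1p$. Using \eqref{eq:linear}
again, we conclude that $p^3\mid G(ps)$ for every $s\in\Zp$.
\end{proof}

\section{Completion of the Proof}\label{sec:completion}

Let $\rho\in\{\frac13,\frac16\}$ and put
$\delta:=\frac12-\rho\in\{\frac16,\frac13\}$.

Suppose first that $p\geq7$. Write $\chi=\left(\frac{-3}{p}\right)$, so that
$p\equiv\chi\pmod6$, and choose
\[
m=(p-\chi)\delta,\qquad s=-\delta,\qquad y=m+ps=-\chi\delta.
\]
Then $m$ is an integer with $1\leq m\leq(p+1)/3\leq N$. The product $s(s+1)$ is
$-\frac5{36}$ or $-\frac29$, so $s$ is admissible. Since $H$ and $S$ are even,
Proposition~\ref{prop:comparison} and \eqref{eq:specialize} give
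\[
-\delta\,H_{p,\rho}\equiv-\chi\delta\,S_{p,\rho}\pmod{p^3}.
\]
Dividing by the unit $-\delta$ proves \eqref{eq:target}. With \eqref{eq:LTYZ}
and \eqref{eq:twists}, this gives Theorem~\ref{thm:main} for $p\geq7$.

For $p=3$ and $p=5$ we need only the first five summands $h_k=h_k(\delta)$:
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|ccccc}
\rho&h_0&h_1&h_2&h_3&h_4\\ \hline
\dfrac13&1&\dfrac1{14}&\dfrac{3^6}{2^5\cdot7\cdot11\cdot13}
&\dfrac{5^4}{2^4\cdot11\cdot17\cdot19}
&\dfrac{5^3\cdot7^4}{2^{13}\cdot13\cdot19\cdot23}\\
\dfrac16&1&\dfrac{5^2}{2^9}&\dfrac{3^6\cdot11}{2^{19}}
&\dfrac{5^3\cdot11\cdot13^2\cdot17}{2^{29}}
&\dfrac{5^3\cdot7^4\cdot17^2\cdot19\cdot23}{2^{43}}
\end{array}
\]
For both primes, $H_{p,\rho}\equiv h_0+h_1+h_2\pmod{p^3}$. For $\rho=\frac13$
and $\rho=\frac16$ respectively, this sum is
\begin{align*}
\frac{5007}{4576}&=3-\frac{3^3\cdot323}{4576}=-18+\frac{5^3\cdot699}{4576},\\
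\frac{557907}{2^{19}}&=3-\frac{3^3\cdot37591}{2^{19}}
=14-\frac{5^3\cdot54257}{2^{19}}.
\end{align*}
These residues match the expansions \cite{LMFDB}
\[
f_{12.4.a.a}=q+3q^3-18q^5+\cdots,
\qquad
f_{24.4.a.a}=q+3q^3+14q^5+\cdots,
\]
and Theorem~\ref{thm:main} follows.\qed

\section{Concluding Remarks}

In this proof the character $\left(\frac{-3}{p}\right)$ appears as the ratio
$y/s$, and other values of $\rho$ require no new work. For example, taking
$\delta=\frac14$ and $\chi=\left(\frac{-1}{p}\right)$ in
Section~\ref{sec:completion} gives
$H_{p,1/4}\equiv\left(\frac{-1}{p}\right)S_{p,1/4}\pmod{p^3}$ for $p\geq5$.

The polynomial $G$ can also be formed for $m=0$, where $E=D_N$. In that case
\eqref{eq:linear} still holds, and Lemma~\ref{lem:exact} with $n=N$ gives
$G(\pm p/2)=0$. Hence $p^3\mid G(0)$, which says that
\[
\sum_{k=0}^{N}(4k+1)\,c_k^6\equiv p\sum_{k=0}^{N}c_k^4\pmod{p^4}
\qquad(p\geq5).
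\]
This congruence is due to Long \cite{Long}. It and \eqref{eq:target} thus come
from the same interpolation, carried out in different residue classes.

\end{document}
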